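\documentclass[journal, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\tP}{\widetilde{\mathbb{P}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\TV}{\mathrm{TV}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}
\title{The Exact Speed of Polarization over the Reals\\ and over Large Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polarization under the Hadamard transform attains the Wu--Verd\'u limit of lossless analog compression. We determine how fast it does so. For every integer-valued source $X$ of finite variance, successive cancellation (SC) decoding of $N$ samples requires exactly $(\sqrt{8/\pi}\,H(X)+o(1))N/\sqrt{\log N}$ measurements. For every nonsingular source whose discrete part has finite entropy, the excess over the limit is $O(N/\sqrt{\log N})$. The same mechanism governs ordinary polar codes over large alphabets: we prove that the scaling exponent of Ar\i kan's kernel over $\F_p$ is $(8\ln 2/\pi^2+o(1))(\log_2 p)^2$ as the prime $p$ grows. Both results rest on a sharp conditional entropy power inequality that is uniform in the alphabet. Finally, we show that a multiplier in the $2\times2$ kernel removes the slowdown, giving a polynomially small gap over $\R$ and a scaling exponent over $\F_p$ that is bounded independently of $p$.
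\end{abstract}

\section{Introduction}

\subsection{Related Works}
Wu and Verd\'u \cite{WV} showed that $N$ independent samples of a nonsingular source $X$ can be recovered from $d(X)N+o(N)$ linear measurements, and not from fewer. Here $d(X)$ is the R\'enyi information dimension (RID). Polarization \cite{Arikan09,Arikan10} gives a deterministic route to this limit. Haghighatshoar, Abbe and Telatar \cite{HAT12} proved that the Hadamard transform pushes the entropy of a finitely supported source into $o(N)$ coordinates, and Haghighatshoar and Abbe \cite{HA} proved that it polarizes the RID. Yuan \textit{et al.} \cite{Yuan} then showed, under regularity conditions, that partial Hadamard matrices with successive cancellation (SC) decoding achieve every rate above $d(X)$. These works leave the size of the $o(N)$ term open, and with it the block length needed to approach the limit. The difficulty is that the entropy martingale over $\R$ is unbounded and fails to be uniformly integrable \cite{Arikan21}.

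Over finite fields the corresponding question is a central one. The gap to the limit decays as $N^{-1/\mu}$, where $\mu$ is called the scaling exponent \cite{GX,HAU}. For Ar\i kan's binary kernel, the bounds of \cite{HAU,MHU,WLVG} place $\mu$ between $3.579$ and $4.63$. The same kernel polarizes every prime alphabet \cite{STA}. Guruswami and Velingker \cite{GV} proved that its exponent $\mu(p)$ over $\F_p$ is finite, with a bound polynomial in $p$, and Goldin and Burshtein \cite{GB} improved the bound for particular primes. We are not aware of an earlier upper bound that is polylogarithmic in $p$, or of any lower bound that grows with $p$.

In both settings the speed depends on how much entropy is gained by adding two independent variables. Tao \cite{Tao} proved that two identically distributed summands of large entropy in a torsion-free group gain at least $1/2-o(1)$ bits, and \cite{GGK} gives a prime-field analogue. Polarization needs a conditional inequality, in which the summands have different laws. The conditional inequalities of \cite{HAT14,Yuan,GV} do not have the sharp constant.

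\subsection{Contributions}
Our results come from the following picture. One polarization step doubles or halves the variance of a wide discrete Gaussian, so its entropy moves up or down by half a bit. Over $\R$ this random walk lives on a half-line, and it survives $n=\log N$ steps with probability of order $n^{-1/2}$. Over $\F_p$ it lives on an interval of length $\log p$, which it leaves at rate $\pi^2/(8\log^2p)$. We prove that this picture is exact to leading order.
\begin{itemize}
\item We find the number of Hadamard measurements needed by SC decoding, including the constant, for every integer-valued source of finite variance. For nonsingular sources we prove an upper bound of the same order and show that this order is attained (Theorem \ref{thm-real}). For integer-valued sources, no choice of rows or decoder gains more than a factor $O(\sqrt{\log\log N})$ (Proposition \ref{prop-any}).
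\item We prove that $\mu(p)=(8\ln2/\pi^2+o(1))\log^2p$ (Theorem \ref{thm-prime}).
\item We prove that the kernel $(u,u')\mapsto(u+\alpha u',u')$, with suitable multipliers $\alpha$, has a bounded scaling exponent over $\R$ and over all large prime fields (Theorem \ref{thm-mult}).
\end{itemize}

The upper bounds follow from a conditional entropy power inequality (EPI) with the sharp constant $1/2$, valid over $\R$ and uniformly over prime fields (Theorem \ref{thm-epi}). Its proof uses rearrangement, an approach to entropies of sums due to Madiman, Wang and Woo \cite{MWW}, who built on \cite{Pollard,Lev}. For the lower bound over $\R$, we weight each polarization path by its entropy and compare the result with a random walk conditioned to stay positive. For the lower bound over $\F_p$, we show that nearly Gaussian sources regenerate, so that errors do not accumulate over an unbounded number of steps. A Gaussian limit for continuous sources was obtained earlier in \cite{MYYZ}.

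\subsection{Notations and Paper Outline}
We write $\log$ for the binary logarithm and $N=2^n$. The symbols $H$, $h$, $h_2$ and $\TV$ denote entropy, differential entropy, binary entropy and total variation distance, and $x^+=\max\{x,0\}$. The alphabet is $\R$ or $\F_p$, and we put $L=\infty$ or $L=\log p$ accordingly. Positive constants $c,C$ may change from line to line.

Section \ref{sec-pre} collects definitions and elementary bounds. Sections \ref{sec-real}, \ref{sec-prime} and \ref{sec-mult} treat the Hadamard transform, prime fields and multipliers. The entropy inequality is proved in Section \ref{sec-epi}, and Section \ref{sec-con} lists what remains open. Three technical proofs are placed in the appendices.

\section{Preliminaries}\label{sec-pre}

\subsection{Sources and the Polarization Process}
Following \cite{Yuan}, a \emph{source} is a conditional distribution $W=\langle U|V\rangle$, with arbitrary side information $V$. It is \emph{discrete} if almost all the laws $\langle U|V=v\rangle$ are discrete, and then $H(W)=H(U|V)$. We write $P_e(W)$ for the smallest probability of error in guessing $U$ from $V$. A discrete variable satisfies $P_e\le H$, and also $P_e\le h_2^{-1}(H)$ if $H\le1$ \cite[Prop.~II.2]{Yuan}.

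Let $(U',V')$ be an independent copy of $(U,V)$. The \emph{upper} and \emph{lower} transforms of $W$ are
\begin{equation}\label{eq-tr}
W^0=\langle U+U'\,|\,V,V'\rangle,\qquad W^1=\langle U'\,|\,U+U',V,V'\rangle .
\end{equation}
Let $B_1,B_2,\dots$ be independent fair bits, generating the filtration $\mathcal F_n$, and put
\[
W_n=W^{B_1\cdots B_n},\quad H_n=H(W_n),\quad Q_n=P_e(W_n),\quad S_n=\sum_{i\le n}(1-2B_i).
\]
For a discrete source of finite entropy, the chain rule gives
\begin{equation}
H(W^0)=H(W)+\Delta(W),\qquad H(W^1)=H(W)-\Delta(W)
\end{equation}
for some $\Delta(W)\ge0$. In particular $H_n$ is a martingale.

A real source is \emph{nonsingular} if almost every $\langle U|V=v\rangle$ is a mixture of an absolutely continuous law, of weight $\rho_v$, and a discrete law, of entropy $H_v$. We put $d(W)=\E\rho_V$, which is the RID under mild integrability, and $\widehat H(W)=\E[(1-\rho_V)H_V]$, which is the weighted discrete entropy of \cite{Yuan}. We use the following facts from \cite[Sec.~V]{Yuan}. The discrete part of $W^0$ comes from the event that both $U$ and $U'$ are drawn from their discrete parts, and this event is almost surely determined by $(U+U',V,V')$. The discrete part of $W^1$ comes from the event that at least one of them is. Hence $d_n=d(W_n)$ moves from $d$ to $2d-d^2$ under an upper step and to $d^2$ under a lower step. By the Cauchy--Schwarz inequality,
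\begin{equation}\label{eq-bec}
\E\sqrt{d_n(1-d_n)}\le(\sqrt3/2)^n\sqrt{d_0(1-d_0)}.
\end{equation}

\subsection{The Number of Measurements}
Let $Y^N$ be the Hadamard transform (over $\R$) or the polar transform (over $\F_p$) of $N$ independent copies of $U$, in bit-reversed order. The sources $\langle Y_k|Y^{k-1},V^N\rangle$ are the $N$ values of $W_n$. Over $\R$ this holds up to a nonzero scaling and a shift known to the decoder, neither of which affects $H$, $d$ or $P_e$.

The encoder keeps the $Y_k$ with $k$ in a set $\mathcal A$. The SC decoder guesses each remaining $Y_k$ in turn by the maximum a posteriori (MAP) rule.

\begin{definition}
For $\epsilon\in(0,1)$, $M_n(W,\epsilon)$ is the smallest $|\mathcal A|$ for which the SC decoder has block error probability at most $\epsilon$.
\end{definition}

The decoder fails exactly when some $Y_k$ with $k\notin\mathcal A$ differs from its MAP estimate given the true past. Therefore
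\begin{equation}\label{eq-M}
\P(Q_n>\epsilon)\le M_n(W,\epsilon)/N\le\P(Q_n>\epsilon/N).
\end{equation}

\subsection{Entropy and Variance}
Suppose that $\xi$ lies in a coset of $\Z$ determined by $V$, and that $\E\xi^2\le v$. Let $\psi(v)$ be the supremum of $H(\xi|V)$ over such pairs. Then
\begin{equation}\label{eq-psi}
\psi(v)\le g(v):=\tfrac12\log\big(2\pi\e(v+\tfrac1{12})\big),\qquad \lim_{v\to0}\psi(v)=0.
\end{equation}
The bound follows by adding an independent uniform variable on $[-\frac12,\frac12]$. For the limit, subtract from $\xi$ the point of its coset nearest to zero, which leaves an integer variable with second moment at most $4v$. If $U$ is a function of $(\xi,V)$ and $P_e=P_e(\langle U|V\rangle)$, conditioning on whether the MAP estimate is correct gives the Fano-type bound
\begin{equation}\label{eq-fano}
H(U|V)\le1+P_e\,g(v/P_e)\le P_e\,g(v)+2 .
\end{equation}

\subsection{Fast Absorption}
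The next lemma is the usual second phase of a polarization argument \cite{Arikan09,Yuan}.

\begin{lemma}\label{lem-fast}
Let $Z_n\ge0$ be an $\mathcal F_n$-martingale. Suppose that for each $\gamma>0$ there is $s(\gamma)\in(0,1]$ such that $Z_{n+1}\le\gamma Z_n$ whenever $B_{n+1}=1$ and $Z_n\le s(\gamma)$. Then for $\lambda>0$ and $\delta\in(0,1)$ there is $s_0>0$, depending only on $\lambda$, $\delta$ and $s(\cdot)$, such that
\[
\P(Z_n>2^{-\lambda n})\le\E\min\{1,Z_m/s_0\}+\e^{-\delta n/18},\qquad m=\lfloor(1-\delta)n\rfloor.
\]
\end{lemma}
\begin{IEEEproof}
Take $\gamma=2^{-3(\lambda+1)/\delta}$ and $s_0=s(\gamma)$. By the maximal inequality, the first term bounds the probability that $Z_j>s_0$ for some $j\ge m$. By Hoeffding's inequality, the second bounds the probability that fewer than a third of the last $n-m$ steps are lower steps. Since $Z_{j+1}\le2Z_j$ always holds, outside these events $Z_n\le2^n\gamma^{\delta n/3}=2^{-\lambda n}$.
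\end{IEEEproof}

On $[0,1]$, both $\min\{1,x/s_0\}$ and $\mathbf 1_{\{x>\epsilon\}}$ are within $C\sqrt{x(1-x)}$ of $x$. So Lemma \ref{lem-fast} and \eqref{eq-bec} give
\begin{equation}\label{eq-d}
\P(d_n>2^{-\lambda n})\le d_0+C\e^{-cn},\qquad \P(d_n>\epsilon)\ge d_0-C\e^{-cn},
\end{equation}
with constants that depend only on $\lambda$ in the first bound and only on $\epsilon$ in the second.

\section{Finite-Length Scaling of Hadamard Compression}\label{sec-real}

\begin{theorem}[Scaling Law over $\R$]\label{thm-real}
Fix $\epsilon\in(0,1)$. For a nonsingular source $X$ with $d=d(X)$, define $r_n(X)$ by
\[
M_n(X,\epsilon)=dN+r_n(X)\sqrt{\frac8\pi}\,\frac{N}{\sqrt{\log N}}.
\]
\begin{enumerate}
\item If $X$ is integer-valued with finite variance, then $r_n(X)\to H(X)$.
\item If $\widehat H(X)<\infty$, then $\limsup_n r_n(X)\le\widehat H(X)+4\sqrt{d(1-d)}$.
\item Let $D$ be integer-valued with finite variance, and let $\delta>0$. There is $d_*>0$ such that $\liminf_n r_n(X)\ge H(D)-\delta$ for every $X$ with discrete part $D$ and $d\le d_*$.
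\end{enumerate}
\end{theorem}

\textbf{Remark: }By part 1, a small rate $R$ requires $\log N\sim8H(X)^2/(\pi R^2)$. Thus Hadamard compression has no finite scaling exponent. The next proposition shows that this is mostly a property of the matrix, not of the decoder.

\begin{proposition}\label{prop-any}
Let $X$ be integer-valued with finite variance. If some decoder recovers $X^N$ from $M$ Hadamard rows with error probability $o(1)$, then $M\ge(2H(X)-o(1))N/\sqrt{n\ln n}$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app-any}.
\end{IEEEproof}

We first state the entropy inequality. We then bound the survival probability of $H_n$ from both sides, and combine the bounds in Section \ref{sub-proof}.

\subsection{A Sharp Conditional Entropy Power Inequality}

\begin{theorem}[Entropy Increment]\label{thm-epi}
There are absolute constants $c_0,p_0>0$ such that the following holds over $\R$ and over every $\F_p$ with $p\ge p_0$. Let $W$ be discrete with $H=H(W)<\infty$, and let $u=\min\{H,L-H\}$.
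\begin{enumerate}
\item $\Delta(W)\ge c_0\min\{u,1\}$.
\item For each $\delta>0$ there is $K(\delta)$ such that $\Delta(W)\ge\frac12-\delta$ if $u\ge K(\delta)$.
\item For each $\gamma>0$ there is $s(\gamma)>0$ such that $H(W^1)\le\gamma H$ if $H\le s(\gamma)$.
\end{enumerate}
The functions $K$ and $s$ do not depend on the alphabet. All statements remain true if $U+U'$ is replaced by $U+\alpha U'$ in \eqref{eq-tr}, for any $\alpha\ne0$.
\end{theorem}
\begin{IEEEproof}
See Section \ref{sec-epi}. Over $\R$, part 3 is due to \cite{Yuan}.
\end{IEEEproof}

\subsection{Upper Bound on the Survival Probability}

\begin{lemma}\label{lem-up}
For $\lambda,\delta>0$ there are $c,n_0>0$ such that every discrete real source of finite entropy satisfies, for $n\ge n_0$,
\[
\P(H_n>2^{-\lambda n})\le(1+\delta)H_0\sqrt{\frac8{\pi n}}+(1+H_0)\e^{-cn}.
\]
\end{lemma}
\begin{IEEEproof}
Fix a small $\theta>0$. Put $\sigma=\frac12-\theta$, $K=\max\{K(\theta),1\}$ and $m=\lfloor(1-\theta)n\rfloor$. By Lemma \ref{lem-fast} and part 3 of Theorem \ref{thm-epi}, it suffices to bound $\E\min\{1,H_m/s_0\}$ for a fixed $s_0$.

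Let $J_m$ count the times $j<m$ with $H_j<K$. At such a time $\Delta(W_j)\ge c_0H_j/K$, so the conditional mean of $\sqrt{H_{j+1}}$ is at most $(1-c)\sqrt{H_j}$. At any other time it is at most $\sqrt{H_j}$. Hence $(1-c)^{-J_m}\sqrt{H_m}$ is a supermartingale, and
\begin{equation}\label{eq-layer}
\E\big[\min\{1,H_m/s_0\};\,J_m>\theta m\big]\le(1-c)^{\theta m}\sqrt{H_0/s_0}.
\end{equation}

It remains to bound $\P(H_m>0,\,J_m\le\theta m)$. We realize $H_j$ as the value at time $T_j$ of a standard Brownian motion started at $H_0$. Here $T_0=0$, and $T_{j+1}$ is the first time after $T_j$ at which the motion has moved by $\Delta(W_j)$; the direction defines $B_{j+1}$. Since $\Delta(W_j)\le H_j$ and zero is absorbing, $H_m>0$ implies that the motion is positive on $[0,T_m]$.

Given the past, $(T_{j+1}-T_j)/\Delta(W_j)^2$ is distributed as the exit time from $[-1,1]$, which has mean one. If $J_m\le\theta m$, at least $(1-\theta)m$ predictably chosen steps have $\Delta(W_j)\ge\sigma$. By the Chernoff bound, we then have $T_m\ge t:=\sigma^2(1-2\theta)m$ outside an event of probability $\e^{-cm}$. By the reflection principle, the motion stays positive up to time $t$ with probability at most $H_0\sqrt{2/(\pi t)}$. Adding \eqref{eq-layer} and taking $\theta$ small proves the lemma.
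\end{IEEEproof}

\subsection{Lower Bound on the Survival Probability}
Let $W$ be integer-valued, with $H_0>0$ and $\E\Var(U|V)\le v_0<\infty$. Let $\tP$ be the law on infinite paths whose density on $\mathcal F_n$ is $H_n/H_0$.

\begin{lemma}\label{lem-low}
Let $F_n\in\mathcal F_n$, and let $F$ be the event that $F_n$ holds for all large $n$. Then for every $\epsilon\in(0,1)$,
\[
\liminf_n\sqrt n\,\P(F_n\cap\{Q_n>\epsilon\})\ge\sqrt{8/\pi}\,H_0\,\tP(F).
\]
\end{lemma}
\begin{IEEEproof}
An upper step doubles the mean conditional variance. A lower step at least halves it, because $U'$ can be estimated with error $(\xi'-\xi)/2$, where $\xi=U-\E[U|V]$. So the mean conditional variance of $W_n$ is at most $v_02^{S_n}$. With $\Lambda_n=S_n^+/2+g(v_0)$, the bounds \eqref{eq-psi} and \eqref{eq-fano} give
\begin{equation}\label{eq-var}
H_n\le\psi(v_02^{S_n})\le\Lambda_n,\qquad H_n\le Q_n\Lambda_n+2.
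\end{equation}

\textbf{Step 1: the law of $S_n$ under $\tP$.} For an integer $a\ge1$, let $\tau_a$ be the first time that $S_n=-a$. By \eqref{eq-var},
\begin{equation}\label{eq-tau}
\tP(\tau_a<\infty)=\E[H_{\tau_a};\tau_a<\infty]/H_0\le\psi(v_02^{-a})/H_0,
\end{equation}
which tends to zero as $a\to\infty$. Let $\P_a$ be the law with density $\mathbf 1_{\{\tau_a>n\}}(S_n+a)/a$ on $\mathcal F_n$. This is the simple random walk conditioned to stay above $-a$. On $\{\tau_a>n\}$ we have $H_n\le(1+g(v_0))(S_n+a)$. Hence
\begin{equation}\label{eq-dom}
\tP(A\cap\{\tau_a=\infty\})\le\frac{a(1+g(v_0))}{H_0}\,\P_a(A)
\end{equation}
for all $A\in\bigcup_n\mathcal F_n$, and therefore for all events $A$.

Under $\P_a$, the ratio $S_n/\sqrt n$ converges in law to a variable $\chi$ with density $\sqrt{2/\pi}\,x^2\e^{-x^2/2}$ on $x>0$ \cite{Pitman}. By the Markov property, the same limit holds given any finite initial path. Every density with respect to $\P_a$ is an $L^1$ limit of densities that depend on finitely many steps. So the limit also holds under every law that is absolutely continuous with respect to $\P_a$. By \eqref{eq-tau} and \eqref{eq-dom}, it holds under $\tP$, and under $\tP(\cdot|F)$ if $\tP(F)>0$. Under these laws, $\sqrt n/\Lambda_n$ converges in distribution to $2/\chi$, whose mean is $\sqrt{8/\pi}$.

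\textbf{Step 2: $Q_n\to1$ under $\tP$.} Lemma \ref{lem-up} shows that $H_n\to0$ in $\P$-probability. Thus $\tP(H_n\le1)=\E[H_n;H_n\le1]/H_0\to0$. Fatou's lemma and Lemma \ref{lem-up} give
\[
\liminf_n\widetilde\E\Big[\frac{\sqrt n}{\Lambda_n};H_n>1\Big]\ge\sqrt{\frac8\pi}\ge\limsup_n\frac{\sqrt n\,\P(H_n>1)}{H_0}=\limsup_n\widetilde\E\Big[\frac{\sqrt n}{H_n};H_n>1\Big].
\]
Since $H_n\le\Lambda_n$, it follows that $\sqrt n/H_n-\sqrt n/\Lambda_n\to0$ in $\tP$-probability. By Step 1, $H_n/\Lambda_n\to1$ and $\Lambda_n\to\infty$ in $\tP$-probability. So $Q_n\to1$ by \eqref{eq-var}.

\textbf{Step 3.} We have
\[
\sqrt n\,\P(F_n\cap\{Q_n>\epsilon\})\ge H_0\,\widetilde\E\big[\sqrt n/\Lambda_n;\,F\cap F_n\cap\{Q_n>\epsilon\}\big].
\]
Under $\tP(\cdot|F)$, the event $F_n\cap\{Q_n>\epsilon\}$ has probability tending to one. Fatou's lemma finishes the proof.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm-real}}\label{sub-proof}
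\textbf{Part 1.} We may assume $H(X)>0$. Combine \eqref{eq-M} with Lemma \ref{lem-up}, for $\lambda=2$, and with Lemma \ref{lem-low}, for $F_n$ equal to the whole space.

\textbf{Part 2.} We first show that
\begin{equation}\label{eq-hat}
\widehat H(W^0)+\widehat H(W^1)\le2\widehat H(W)+2d(W)(1-d(W)).
\end{equation}
Fix the side information. Let $\rho,\rho'$ be the two continuous weights and $H,H'$ the two discrete entropies. By the chain rule, the event that both inputs are discrete contributes $(1-\rho)(1-\rho')(H+H')$ to the left side. The event that exactly one is discrete contributes only to $\widehat H(W^1)$. On that event, $U'$ is determined by the sum, by which input is discrete, and by the value of that input. Its contribution is therefore at most $(1-\rho)\rho'(1+H)+\rho(1-\rho')(1+H')$. Adding these and averaging gives \eqref{eq-hat}. With \eqref{eq-bec} we obtain, for all $m$,
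\begin{equation}\label{eq-hat2}
\E\widehat H(W_m)\le\widehat H(X)+\sum_{j\ge0}\E[d_j(1-d_j)]\le\widehat H(X)+4\sqrt{d(1-d)}.
\end{equation}

Fix a small $\delta$ and let $m=\lceil\delta n\rceil$. By \eqref{eq-d}, $\P(d_m>2^{-3n})\le d+C\e^{-cn}$. Suppose that $d_m\le2^{-3n}$, and let $\widetilde W_m$ be the source $W_m$ conditioned on $U$ being drawn from its discrete part. It is discrete, with entropy $\widehat H(W_m)/(1-d_m)$. The laws of $2^{n-m}$ independent copies of $W_m$ and of $\widetilde W_m$ are at total variation distance at most $2^{-2n}$. So every word $b$ of length $n-m$ satisfies
\[
P_e(W_m^b)\le H(\widetilde W_m^b)+2^{-2n}.
\]
Apply Lemma \ref{lem-up} to $\widetilde W_m$ with $\lambda=4$, and average using \eqref{eq-hat2}. This yields
\[
\P(Q_n>2^{1-2n})\le d+(1+\delta)\Big(\widehat H(X)+4\sqrt{d(1-d)}\Big)\sqrt{\frac8{\pi(n-m)}}+C\e^{-cn}.
\]
Now use \eqref{eq-M} and let $\delta\to0$.

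\textbf{Part 3.} Assume $H(D)>0$ and $d\le1/2$. Tell the decoder which samples are continuous, and give it their values. After subtracting these values we have an integer-valued source $W'$, with entropy $(1-d)H(D)$ and with $v_0=\Var(D)$. Its error process satisfies $Q_n'\le Q_n$. Also $d_n\le Q_n$, so
\[
\P(Q_n>\epsilon)\ge\P(d_n>\epsilon)+\P(d_n\le\epsilon,\,Q_n'>\epsilon).
\]
By \eqref{eq-M}, \eqref{eq-d} and Lemma \ref{lem-low} applied to $W'$,
\[
\liminf_nr_n(X)\ge(1-d)H(D)\,\tP(d_n\to0).
\]
The constants in \eqref{eq-tau} and \eqref{eq-dom} are bounded uniformly for $d\le1/2$. It is thus enough to show that $\P_a(d_n\to0)\to1$ as $d\to0$, for each fixed $a$.

The density of $\P_a$ on $\mathcal F_n$ is at most $n+1$, so $S_n/n\to0$ almost surely under $\P_a$, by Hoeffding's inequality and the Borel--Cantelli lemma. As long as the process stays below $1/8$, an upper step at most doubles $d_j$ and a lower step divides it by at least $8$. Hence $d_n\le d\,2^{2S_n-n}$ up to and including the first time that $d_n>1/8$. On any path with $S_n/n\to0$, this forces $d_n\to0$ once $d$ is small enough. \hfill$\blacksquare$

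\section{The Scaling Exponent over Prime Fields}\label{sec-prime}
Fix $\epsilon\in(0,1)$. The scaling exponent $\mu(p)$ is the infimum of the $\mu>0$ such that every source $W$ over $\F_p$ satisfies
\begin{equation}\label{eq-mu}
\frac{M_n(W,\epsilon)}N\le\frac{H(W)}{\log p}+O(N^{-1/\mu})\qquad(n\to\infty).
\end{equation}
If $U$ is a uniform channel input and $V$ is the output, then $\mathcal A$ is the frozen set of a polar code, and \eqref{eq-mu} bounds its gap to the symmetric capacity.

\begin{theorem}[Scaling Exponent over $\F_p$]\label{thm-prime}
As $p\to\infty$ through the primes,
\[
\mu(p)=\Big(\frac{8\ln2}{\pi^2}+o(1)\Big)\log^2p .
\]
\end{theorem}

\textbf{Remark: }The lower bound is attained by a discrete Gaussian source, or equivalently by the channel with this additive noise. It concerns the true block error probability of SC decoding, and not only its union bound.

\subsection{Proof of the Upper Bound}
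Fix a small $\delta>0$. Let $\sigma=\frac12-\delta$, $K=\max\{K(\delta),1/\delta\}$, and $f(x)=\sin(\pi x/L)^{1-\delta}$ on $[0,L]$. Then
\begin{equation}\label{eq-f}
f''(x)=-(1-\delta)(\pi/L)^2\big(1+\delta\cot^2(\pi x/L)\big)f(x).
\end{equation}
Put $x=H(W)$ and $u=\min\{x,L-x\}$. Since $f$ is concave, the mean $\bar f(y)=\frac12(f(x+y)+f(x-y))$ decreases in $y\ge0$. Moreover $f\ge(1-y/u)f(x)$ on $[x-y,x+y]$.

If $u\ge K$, then $\Delta(W)\ge\sigma$ by Theorem \ref{thm-epi}. Taylor's formula and \eqref{eq-f} give
\begin{equation}\label{eq-contr}
\bar f(\Delta(W))\le\Big(1-\frac{(1-\delta)^2\sigma^2\pi^2}{2L^2}\Big)f(x).
\end{equation}
If $0<u<K$, then $\Delta(W)\ge y:=u\min\{c_0/K,1/2\}$. For large $L$ we have $(\pi/L)|\cot(\pi z/L)|\ge1/(2u)$ on $|z-x|\le y$. Hence $\bar f(\Delta(W))\le(1-c)f(x)$, with $c$ depending only on $\delta$. So \eqref{eq-contr} holds for every source once $p$ is large.

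We have $\min\{1,x/s_0\}\le x/L+C_pf(x)$ on $[0,L]$. By \eqref{eq-M}, \eqref{eq-contr} and Lemma \ref{lem-fast} with $\lambda=2$, for $N\ge1/\epsilon$,
\[
\frac{M_n(W,\epsilon)}N\le\frac{H(W)}L+C_p\exp\Big(-\frac{(1-\delta)^3\sigma^2\pi^2}{2L^2}\,n\Big)+\e^{-\delta n/18}.
\]
For large $p$ the last term decays faster than the middle one. Since $\delta$ is arbitrary, $\limsup_p\mu(p)/L^2\le8\ln2/\pi^2$.

\subsection{Regeneration of Nearly Gaussian Sources}
In \eqref{eq-mu}, $n$ tends to infinity while $p$ is fixed. A lower bound therefore needs a class of sources that the process can re-enter indefinitely.

\begin{definition}[Lift]
A \emph{lift} of a source $W=\langle U|V\rangle$ over $\F_p$ is a real variable $\xi$ of mean zero, jointly distributed with $(U,V)$, such that $U-\xi\in\R/p\Z$ is a function of $V$. Its parameters are
\[
v=\E\xi^2,\qquad\kappa=\E\xi^4/v^2,\qquad G=\tfrac12\log(2\pi\e v),\qquad D=G-H(W).
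\]
The class $\mathcal G(\zeta)$ consists of the sources that have a lift with $\kappa\le4$, $D\le\zeta$ and $L/3\le G\le2L/3$.
\end{definition}

Given $V$, a lift lies in a coset of $\Z$ and determines $U$. So \eqref{eq-psi} and \eqref{eq-fano} apply to it.

\begin{lemma}[Regeneration]\label{lem-regen}
There are absolute constants $c_1,t_0>0$ such that, for all $\beta\in(0,1/10)$ and $t\ge t_0$, there is $\zeta\in(0,1)$ with the following property. If $p$ is large enough, $T=\lceil tL^2\rceil$ and $W\in\mathcal G(\zeta)$, then
\[
\P(W_T\in\mathcal G(\zeta))\ge q:=c_1\exp\Big(-\frac{\pi^2t}{8(1-2\beta)^2}\Big).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-regen}.
\end{IEEEproof}

\subsection{Proof of the Lower Bound}
Let $\xi$ be integer-valued with mass function proportional to $\e^{-x^2/(2p)}$. Let $U=\xi\bmod p$, with no side information. As $p\to\infty$ we have $v\sim p$, $\kappa\to3$ and $D\to0$. So $W=\langle U\rangle$ lies in $\mathcal G(\zeta)$ for large $p$.

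Let $n$ be a multiple of $T$, and let $\mathcal M$ be the set of $k$ with $\langle Y_k|Y^{k-1}\rangle\in\mathcal G(\zeta)$. Iterating Lemma \ref{lem-regen} gives
\begin{equation}\label{eq-many}
|\mathcal M|\ge q^{n/T}N.
\end{equation}
Let $\mathcal A$ be any set with block error probability at most $\epsilon$. By \eqref{eq-fano}, every source in $\mathcal G(\zeta)$ has $P_e\ge1-O(1/L)$. Hence $\mathcal M\subset\mathcal A$ for large $p$. For $k\in\mathcal M$ the lift has $v\le p^{4/3}$. By Chebyshev's inequality, $Y_k$ lies with probability $1-O(p^{-1/6})$ in a window of $\lfloor p^{3/4}\rfloor$ points determined by $Y^{k-1}$.

We define a probability law $\nu$ on $\F_p^N$ through its conditional laws $\nu(y_k|y^{k-1})$. For $k\notin\mathcal A$, take the point mass at the MAP estimate. For $k\in\mathcal A\setminus\mathcal M$, take the uniform law on $\F_p$. For $k\in\mathcal M$, take the average of the uniform laws on $\F_p$ and on the window.

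By Markov's inequality, with probability at least $(1-\epsilon)/2$ the decoder succeeds and at least half of the $Y_k$ with $k\in\mathcal M$ lie in their windows. On this event,
\[
-\log\nu(Y^N)\le|\mathcal A|L-|\mathcal M|(L/8-1).
\]
Let $P$ be the true law of $Y^N$. Then $\E[\nu(Y^N)/P(Y^N)]\le1$. Also, $-\log P(Y^N)$ is a sum of $N$ i.i.d.\ bounded terms of mean $H(W)$. So with probability greater than $(1+\epsilon)/2$ we have $-\log\nu(Y^N)\ge NH(W)-C\sqrt N$, where $C=C(p,\epsilon)$. The two events intersect, and \eqref{eq-many} yields
\[
\frac{|\mathcal A|}N-\frac{H(W)}L\ge\frac{q^{n/T}}{16}-\frac C{\sqrt N}.
\]
For large $p$ we have $T/\log(1/q)>2$, and therefore $\mu(p)\ge T/\log(1/q)$. Letting $p\to\infty$, then $t\to\infty$, and then $\beta\to0$ gives $\liminf_p\mu(p)/L^2\ge8\ln2/\pi^2$. \hfill$\blacksquare$

\section{Fast Polarization with Multipliers}\label{sec-mult}
We now replace $U+U'$ by $U+\alpha U'$ in \eqref{eq-tr}, with $\alpha\ne0$. Over $\R$ this is equivalent to using the orthogonal kernel with rows proportional to $(1,\alpha)$ and $(\alpha,-1)$. The butterfly structure, the recursion for $d_n$ and \eqref{eq-M} are unchanged. Multipliers were used in \cite{STA,MT} to obtain polarization over fields that are not prime. Here their role is to increase its speed.

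\begin{theorem}\label{thm-mult}
There are absolute constants $\gamma,C>0$ such that the following hold whenever $N\ge1/\epsilon$.
\begin{enumerate}
\item Let $X$ be any nonsingular real source, and use the multiplier $\alpha_j$ at step $j$. For Lebesgue-almost every $(\alpha_1,\dots,\alpha_n)$,
\[
M_n(X,\epsilon)\le d(X)N+CN^{1-\gamma}.
\]
If $X$ has at most one atom, the same bound holds for the Hadamard transform.
\item Let $W$ be any source over $\F_p$, with $p\ge p_0$. One can choose a multiplier at each node of the polarization tree so that
\[
M_n(W,\epsilon)\le\frac{H(W)}{\log p}N+C(\log p)N^{1-\gamma}.
\]
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
\textbf{Part 1.} Let $A_v$ be the set of atoms of $\langle U|V=v\rangle$. Call a step \emph{collision-free} if $(a,a')\mapsto a+\alpha a'$ is almost surely injective on $A_V\times A_{V'}$. For fixed $(v,v')$, only countably many $\alpha$ violate injectivity. By Fubini's theorem, almost every sequence of multipliers makes all steps collision-free.

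The same is true for $\alpha_j=1$ if $X$ has at most one atom, which we shift to zero. Indeed, each atom of $W^0$ is a sum of atoms. Each atom of $W^1$ is an atom of $U'$, or the observed sum minus an atom of $U$. By induction, $A_V$ lies in the rational span of the samples in the corresponding block. The nonzero samples are almost surely linearly independent over $\mathbb Q$. So the spans of two disjoint blocks meet only in zero, which rules out collisions.

At a collision-free step $P_e(W^1)\le2d(W)$, because the sum identifies both inputs whenever both are atoms. We always have $P_e(W^0)\le2P_e(W)$ and $d_{j+1}\le2d_j$. Let $m=\lfloor n/2\rfloor$. If a lower step occurs after time $m$, then considering the last one gives $Q_n\le2^{n-m}d_m$. Hence
\[
\P(Q_n>2^{-2n})\le2^{-n/2}+\P(d_m>2^{-3n}),
\]
and the claim follows from \eqref{eq-d} and \eqref{eq-M}.

\textbf{Part 2.} Let $\imath=-\log P_{U|V}(U|V)$, and let $\alpha$ be uniform on $\F_p\setminus\{0\}$. Two distinct pairs $(u,u')$ give the same value of $u+\alpha u'$ with probability at most $1/(p-1)$. By Jensen's inequality,
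\[
\E_\alpha H(W^0)\ge-\E\log\Big(2^{-\imath-\imath'}+\frac1{p-1}\Big)\ge\E\min\{\imath+\imath',L\}-2.
\]
Let $z=\min\{\imath/L,1\}$ and $H=H(W)$. Since $\E2^{\imath-L}\le1$, we have $\E z\ge(H-1)/L$. Using $\min\{z+z',1\}\ge z+z'-zz'$, we find an $\alpha$ with
\[
\Delta(W)\ge H(L-H)/L-4\ge u/2-4,\qquad u=\min\{H,L-H\}.
\]
Together with part 1 of Theorem \ref{thm-epi}, this gives $\Delta(W)\ge cu$ for an absolute $c\in(0,1/2)$. Choose such a multiplier at every node.

The concave function $f(x)=\sqrt{x(L-x)}$ satisfies $f''=-L^2/(4f^3)$ and $f(H)^2\le uL$. Also $f\le2f(H)$ within distance $cu$ of $H$. By Taylor's formula, $\E f(H_m)\le(1-c')^mL$ for an absolute $c'>0$. Finally, $\min\{1,x/s_0\}\le x/L+Cf(x)$, with $C$ depending only on $s_0$. The claim follows from Lemma \ref{lem-fast} and \eqref{eq-M}.
\end{IEEEproof}

\section{Proof of the Entropy Increment Theorem}\label{sec-epi}
We first treat two independent discrete variables $X,Y$ of finite entropy, whose laws may differ. Write
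\[
\bar H=\tfrac12(H(X)+H(Y)),\qquad\Delta(X,Y)=H(X+Y)-\bar H=\bar H-H(X|X+Y).
\]
Since $H(X+Y)\ge\max\{H(X),H(Y)\}$, we have
\begin{equation}\label{eq-diff}
\Delta(X,Y)\ge\tfrac12|H(X)-H(Y)|.
\end{equation}
Three lemmas cover the middle, the bottom and the top of the entropy range. Their constants do not depend on the alphabet.

\begin{lemma}\label{lem-mid}
If $K\le\bar H\le L-K$, then $\Delta(X,Y)\ge\frac12-O(K^{-1}\log K)$ as $K\to\infty$.
\end{lemma}

\begin{lemma}\label{lem-bot}
Let $a=P_e(X)$ and $b=P_e(Y)$. Then
\begin{equation}\label{eq-star}
H(X|X+Y)\le3(a+b)+bH(X).
\end{equation}
Moreover, for each $K$ there is $c>0$ such that $\bar H\le K$ and $L\ge2K+1$ imply $\Delta(X,Y)\ge c\bar H$.
\end{lemma}

\begin{lemma}\label{lem-top}
For each $K$ there is $c>0$ such that, over $\F_p$, the conditions $L-\bar H\le K$ and $L\ge4K+4$ imply $\Delta(X,Y)\ge c(L-\bar H)$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem \ref{thm-epi}]
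Given $(V,V')=(v,v')$, apply the lemmas to the conditional laws of $U$ and $\alpha U'$, whose entropies are $H_v$ and $H_{v'}$. Then $\Delta(W)$ is the mean of $\Delta(X,Y)$. By Jensen's inequality and \eqref{eq-diff},
\begin{equation}\label{eq-conc}
\E|\bar H-H|\le\E|H_V-H|\le\E|H_V-H_{V'}|\le2\Delta(W).
\end{equation}

For part 1, let $\omega(x)=\min\{x,L-x,1\}$. With one large fixed $K$, the three lemmas give $\Delta(X,Y)\ge c\,\omega(\bar H)$ over $\R$ and over all large $\F_p$. Since $\omega$ is $1$-Lipschitz, \eqref{eq-conc} yields $\Delta(W)\ge c(\omega(H)-2\Delta(W))$, as required.

For part 2, let $u\ge K$. We may assume $\Delta(W)\le1/2$. By \eqref{eq-conc}, $K/2\le\bar H\le L-K/2$ with probability at least $1-2/K$. Now apply Lemma \ref{lem-mid}.

For part 3, fix $t\in(0,1]$ and let $\theta_t=h_2^{-1}(t)/t$, which decreases to zero as $t$ does. If $H_v,H_{v'}\le t$, then \eqref{eq-star} gives $H(X|X+Y)\le4\theta_t(H_v+H_{v'})$. Otherwise we use
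\[
H(X|X+Y)\le\min\{H_v,H_{v'}\}\le H_v\mathbf 1_{\{H_{v'}>t\}}+H_{v'}\mathbf 1_{\{H_v>t\}}.
\]
Averaging gives $H(W^1)\le(8\theta_t+2H/t)H$. Choose $t$ small, and then $H$ small.
\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem-mid}}
We may assume $\Delta(X,Y)\le1/2$. Then $H(X+Y)$ exceeds each of $H(X)$ and $H(Y)$ by at most one, and both entropies lie in $[K-1,L-K+1]$.

\textbf{Step 1: large and small masses are rare.} Let $E$ be an event determined by $X$, with probability $w>0$. Since conditioning reduces entropy,
\[
H(X+Y)\ge w\max\{H(X|E),H(Y)\}+(1-w)\max\{H(X|E^c),H(Y)\}.
\]
Also $H(X)\le1+wH(X|E)+(1-w)H(X|E^c)$. It follows that $w\,|H(X|E)-H(Y)|\le2$.

Taking for $E$ the most likely value of $X$ shows that the largest mass $m$ of $X$ is $O(1/K)$. Over $\F_p$, take for $E$ the event that $X$ falls on a point of mass at most $4/p$. Then $H(X|E)\ge L-2+\log w$, so this event also has probability $O(1/K)$. The same holds for $Y$.

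\textbf{Step 2: rearrangement.} Let $I_k$ consist of the first $k$ terms of $0,1,-1,2,-2,\dots$. Let $X^\#$ and $Y^\#$ be independent integer variables that carry the masses of $X$ and $Y$ in decreasing order along this sequence. Put $S=X^\#+Y^\#$. Let $\bar S=S\bmod p$ over $\F_p$, and $\bar S=S$ over $\R$.

Pollard's theorem \cite{Pollard} states that, for $A,B\subset\F_p$ and integers $1\le t\le\min\{|A|,|B|\}$,
\[
\sum_x\min\{t,(\mathbf 1_A*\mathbf 1_B)(x)\}\ge t\min\{p,|A|+|B|-t\}.
\]
Equality holds for two intervals. The sum of the $k$ largest values of a nonnegative integer function $r$ is the minimum of $kt+\sum_x(r(x)-t)^+$ over integers $t\ge0$. So for $r=\mathbf 1_A*\mathbf 1_B$, this sum does not decrease when $A$ and $B$ are replaced by $I_{|A|}$ and $I_{|B|}$.

The convolution of these two intervals is symmetric and unimodal about $0$, $\frac12$ or $1$. Its $k$ largest values are therefore attained inside $I_{k+1}$. Hence, for every set $F$ of size $k$,
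\begin{equation}\label{eq-poll}
\sum_{x\in F}(\mathbf 1_A*\mathbf 1_B)(x)\le\sum_{x\in I_{k+1}}(\mathbf 1_{I_{|A|}}*\mathbf 1_{I_{|B|}})(x).
\end{equation}
The same holds for finite sets $A,B,F\subset\R$, with the right side computed in $\Z$. To see this, map the group they generate to $\Z$ by a homomorphism that is injective on $A\cup B\cup F\cup(A+B)$, and reduce modulo a large prime.

Integrating \eqref{eq-poll} over the level sets of the two mass functions gives $\P(X+Y\in F)\le\P(\bar S\in I_{k+1})$. So the law of $X+Y$ is majorized by the law of $\bar S$ with its two largest masses merged. Each of these masses is at most $m$. By Schur concavity,
\begin{equation}\label{eq-s1}
H(X+Y)\ge H(\bar S)-2m.
\end{equation}
Over $\F_p$, fewer than $p/4$ points have mass above $4/p$. Step 1 thus gives $\P(S\notin I_p)=O(1/K)$. Since $S$ is determined by $\bar S$ and the indicator of this event,
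\begin{equation}\label{eq-s2}
H(\bar S)\ge H(S)-O(K^{-1}\log K).
\end{equation}

\textbf{Step 3: passage to densities.} Let $Z,Z'$ be independent uniform variables on $[0,1)$. Then $h(X^\#+Z)=H(X)$ and $h(Y^\#+Z')=H(Y)$, and $J=\lfloor Z+Z'\rfloor$ is a fair bit. The differential entropy of a real variable is at most the entropy of its integer part. Shannon's EPI \cite{CT} therefore gives
\[
H(S+J)\ge h(S+Z+Z')\ge\tfrac12\log\big(2^{2H(X)}+2^{2H(Y)}\big)\ge\bar H+\tfrac12.
\]
Finally,
\[
H(S+J)-H(S)=I(J;S+J)\le\TV(S,S+1)\le\TV(X^\#,X^\#+1)=m,
\]
where the last equality holds because $X^\#$ is unimodal. Combining these bounds with \eqref{eq-s1} and \eqref{eq-s2} proves the lemma. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem-bot}}
The argument for \eqref{eq-star} follows \cite[App.~F]{Yuan}. Shift both modes to zero and let $T=(\mathbf 1_{\{X\ne0\}},\mathbf 1_{\{Y\ne0\}})$. Given $T$ and the sum, $X$ is known unless $T=(1,1)$. So $H(X|T,X+Y)\le ab\,H(X|X\ne0)\le bH(X)$.

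Nonzero sums contribute at most $2(a+b)$ to $H(T|X+Y)$. A zero sum forces $T\in\{(0,0),(1,1)\}$. Since $h_2(x)\le2\sqrt{x(1-x)}$, it contributes at most $2\sqrt{ab}\le a+b$. This proves \eqref{eq-star}.

Now let $\bar H\le K$. The largest mass of $X$ is at least $2^{-2K}$. Fix $t\neq0$, and follow the progression with difference $t$ through the mode. Over $\R$ the masses along it tend to zero in both directions. Over $\F_p$ it is a cycle that contains a point of mass at most $1/p$. In both cases $\TV(X,X+t)\ge2^{-2K-1}$.

Let $Y'$ be an independent copy of $Y$. By Pinsker's inequality and the triangle inequality,
\[
H(X+Y)-H(X)=I(Y;X+Y)\ge\tfrac12\,2^{-4K-2}\,\P(Y\ne Y')\ge2^{-4K-3}\,b.
\]
By symmetry, $\Delta(X,Y)\ge2^{-4K-4}(a+b)$. On the other hand, \eqref{eq-star} gives $\Delta(X,Y)\ge\bar H-(3+2K)(a+b)$. Eliminating $a+b$ proves the lemma. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem-top}}
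Let $A$ be the set of points at which $Y$ has mass at least $1/(2p)$. Then $\P(Y\in A)\ge1/2$, so
\[
2K\ge L-H(Y)\ge\tfrac12\log(p/|A|)-1.
\]
Thus $|A|\ge\theta p$ with $\theta=2^{-4K-2}$. The law of $Y$ dominates $\theta/2$ times the uniform law $\nu$ on $A$.

An arc of angle $\pi\theta/2$ contains at most $\theta p/4+1\le|A|/2$ of the $p$-th roots of unity. So every nontrivial Fourier coefficient of $\nu$ has modulus at most $(1+\cos(\pi\theta/4))/2<1$. By Parseval's identity, the squared moduli sum to at most $1/\theta$. Fourier inversion then gives a $k=k(K)$ such that $\nu^{*k}\ge1/(2p)$ everywhere.

Let $Y_1,\dots,Y_k$ be independent copies of $Y$. Their sum dominates $c=(\theta/2)^k/2$ times the uniform law on $\F_p$. Concavity of entropy and the Kaimanovich--Vershik inequality \cite{KV} give
\[
c\,(L-H(X))\le H(X+Y_1+\dots+Y_k)-H(X)\le k\,\big(H(X+Y)-H(X)\big).
\]
Average this with the same bound for $X$ and $Y$ interchanged. \hfill$\blacksquare$

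\section{Conclusion and Future Works}\label{sec-con}
Over a large alphabet, the slowest form of polarization is a random walk of the entropy with steps of half a bit. This gives the exact number of Hadamard measurements for integer-valued sources, and the asymptotic scaling exponent of Ar\i kan's kernel over prime fields. Multipliers remove the obstruction in both settings.

Our results are incomplete in three respects. For mixed sources with several atoms, the bounds of Theorem \ref{thm-real} meet only as $d(X)\to0$. We have not shown that the bound of Proposition \ref{prop-any} is attained. Finally, we count measurements only: the arithmetic cost and the noise sensitivity of the analog SC decoder, both raised in \cite{Yuan}, are not treated here.

\appendices

\section{Proof of Proposition \ref{prop-any}}\label{app-any}
Let $\mathsf A$ consist of $M$ rows of the Hadamard matrix, scaled to have entries $\pm1$. The covolume of the lattice $\Lambda=\mathsf A\Z^N$ is the greatest common divisor of the $M\times M$ minors of $\mathsf A$. The $2\times2$ Hadamard matrix equals $\mathrm{diag}(1,2)$ up to unimodular factors on both sides. So its Kronecker power equals $\mathrm{diag}(2^{w_1},\dots,2^{w_N})$ up to such factors, where $w_1\le\dots\le w_N$ are the Hamming weights of the binary words of length $n$. By the Cauchy--Binet formula, the covolume of $\Lambda$ is at least $2^{w_1+\dots+w_M}$.

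Let $Z$ be uniform on the Voronoi cell of $\Lambda$ and independent of $X^N$. One obtains $Z$ by applying $\mathsf A$ to a uniform point of $[-\frac12,\frac12]^N$ and reducing modulo $\Lambda$. Hence $\E\|Z\|^2\le MN/12$, and
\[
H(\mathsf AX^N)+\sum_{i\le M}w_i\le h(\mathsf AX^N+Z)\le M\big(n/2+g(\Var X)\big).
\]
For $\lambda>0$ we have $\sum_{i\le N}\e^{\lambda(n/2-w_i)}\le N\e^{\lambda^2n/8}$. Applying Jensen's inequality to the first $M$ terms and optimizing $\lambda$ gives
\[
H(\mathsf AX^N)\le M\Big(\sqrt{(n/2)\ln(N/M)}+g(\Var X)\Big).
\]
If the error probability is $\epsilon_n\to0$, the argument for \eqref{eq-fano} gives
\[
H(X^N|\mathsf AX^N)\le1+\epsilon_nN\,g(\Var X/\epsilon_n)=o(N).
\]
So $x=M/N$ satisfies $x\big(\sqrt{(n/2)\ln(1/x)}+C\big)\ge H(X)-o(1)$. This implies $x\ge(2H(X)-o(1))/\sqrt{n\ln n}$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem-regen}}\label{app-regen}
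Regeneration comes from the following conditional central limit theorem.

\begin{lemma}\label{lem-clt}
There is an absolute $\eta\in(0,1/10)$ with the following property. Consider a sequence of pairs $(\xi,V)$ in which $\xi$ lies in a coset of $\Z$ determined by $V$, and
\[
v=\E\xi^2\to\infty,\qquad\E\xi^4\le4v^2,\qquad H(\xi|V)\ge\tfrac12\log(2\pi\e v)-\eta.
\]
Let $m$ be even with $\log v=O(m)$, and let $v'=\E\Var(\xi|V)$. Then independent copies satisfy
\[
H(\xi_1+\dots+\xi_m\,|\,V_1,\dots,V_m)\ge\tfrac12\log(2\pi\e mv')-o(1).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app-clt}.
\end{IEEEproof}

In the rest of this appendix $\beta$ and $t$ are fixed. All error terms refer to $p\to\infty$ and are uniform in the source.

\subsection{Transforming a Lift}
Let $\xi$ be a lift of $W$. Then $\xi^0=\xi+\xi'$ is a lift of $W^0$.

Let $r\in[-p/2,p/2)$ be congruent to $\xi+\xi'$ modulo $p$. It is a function of $(U+U',V,V')$. Define
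\[
\xi^1=\begin{cases}\xi'-r/2,&|\xi'|<|\xi|,\\ r/2-\xi,&|\xi'|>|\xi|,\end{cases}
\]
with ties broken by a fair coin. The two expressions are congruent modulo $p$, so $U'-\xi^1$ is determined modulo $p$ by $(U+U',V,V')$. Exchanging the two copies changes the sign of $\xi^1$, so $\E\xi^1=0$. Thus $\xi^1$ is a lift of $W^1$.

We have $\xi^1=(\xi'-\xi)/2$ outside the event $E=\{\max(|\xi|,|\xi'|)\ge p/4\}$. Since $|r|\le|\xi+\xi'|$, in all cases
\begin{equation}\label{eq-wrap}
|\xi^1|\le\tfrac12|\xi'-\xi|+2\min(|\xi|,|\xi'|)\mathbf 1_E.
\end{equation}
Suppose that $\kappa\le100$ and $\beta L-2\le G\le(1-\beta)L+2$. By Chebyshev's inequality, $\P(E)=O(p^{-2\beta})$. By independence, the last term of \eqref{eq-wrap} has fourth moment $O(v^2p^{-2\beta})$. By the Cauchy--Schwarz inequality, $\E(\xi^1)^2=(1+O(p^{-\beta}))v/2$. Hence the parameters of the new lifts satisfy
\begin{equation}\label{eq-step}
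G^0=G+\tfrac12,\qquad G^1=G-\tfrac12+O(p^{-\beta}),\qquad\kappa^0,\kappa^1\le\tfrac12(\kappa+3)+o(1).
\end{equation}
In this range, \eqref{eq-psi} gives $D\ge-O(p^{-\beta})$. Moreover, $\xi$ is determined by $(U,V)$ and the integer nearest to $\xi/p$, whose second moment is $o(1)$. Hence
\begin{equation}\label{eq-lift}
H(W)\le H(\xi|V)\le H(W)+o(1).
\end{equation}

\subsection{One Block of $T$ Steps}
Start from a lift that places $W$ in $\mathcal G(\zeta)$, and transform it along the path. Let $G_k,D_k,\kappa_k$ be its parameters at time $k$, and put $x_k=G_0+S_k/2$. We stop the process if $x_k$ leaves $[\beta L,(1-\beta)L]$ or if $D_k>\eta$.

Let $j=\lceil\log L\rceil$, and let $\tau$ be the first time at which the last $j$ steps are all upper steps. If the process has not stopped at or before $\tau$, we replace the lift at that time by $\xi-\E[\xi|V]$, which is again a lift. This recentering is done only once.

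Up to the recentering, $\kappa_k\le4$ by \eqref{eq-step}. Apply Lemma \ref{lem-clt} to the lift at time $\tau-j$, with $m=2^j\ge L$. Together with \eqref{eq-lift}, it shows that $D_\tau=o(1)$ after recentering. Recentering lowers $G$ and $D$ by the same amount. By \eqref{eq-psi}, this amount is at most $\eta+o(1)$. It multiplies the fourth moment by at most $16$, so the new kurtosis is at most $64\cdot2^{4\eta+o(1)}<100$. By \eqref{eq-step}, $\kappa_k\le4$ again from time $\tau+10$ on.

It follows by induction that $|G_k-x_k|\le1$ and $\kappa_k\le100$ for $k\le T$, up to stopping. This justifies each use of \eqref{eq-step}. Since $H_k$ is a martingale, the stopped process
\begin{equation}\label{eq-super}
D_k+Cp^{-\beta}(T+1-k),\qquad0\le k\le T,
\end{equation}
is a nonnegative supermartingale. The added term is $o(1)$.

Let $\mathcal E$ be the event that $x_k\in[\beta L,(1-\beta)L]$ for all $k\le T$ and that $x_T\in[0.4L,0.6L]$. Rescale space by $L$ and time by $L^2$. By Donsker's theorem, the walk converges to a Brownian motion of variance $1/4$ per unit time, started in $[1/3,2/3]$. Its lowest Dirichlet eigenvalue on $[\beta,1-\beta]$ is $\pi^2/(8(1-2\beta)^2)$. The eigenfunction expansion therefore gives absolute constants $c_1,t_0$ such that $\P(\mathcal E)\ge3q$ for $t\ge t_0$ and large $p$.

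Choose $\zeta=\eta q$. We remove three events from $\mathcal E$.
\begin{enumerate}
\item $D_k$ exceeds $\eta$ before the recentering. By the maximal inequality for \eqref{eq-super}, this has probability at most $q+o(1)$.
\item $\tau>T/2$. This has probability at most $(1-2^{-j})^{\lfloor T/(2j)\rfloor}=o(1)$.
\item $D_k$ exceeds $\zeta$ after the recentering. Since $D_\tau=o(1)$, the maximal inequality bounds this probability by $o(1)$.
\end{enumerate}
What remains has probability at least $q$. On it the process never stops, and $\kappa_T\le4$, $D_T\le\zeta$ and $L/3\le G_T\le2L/3$. So $W_T\in\mathcal G(\zeta)$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem-clt}}\label{app-clt}
By \eqref{eq-psi} and the entropy hypothesis, $v/2\le v'\le v$ for large $v$. Put $\sigma^2=mv'$.

\textbf{Step 1: a uniform component.} Let $\gamma_V$ be the law on the coset of $\xi$ with masses proportional to $\e^{-x^2/(2v)}$. Its normalizing constant is $(1+o(1))\sqrt{2\pi v}$, uniformly in the coset. So the mean relative entropy of $\langle\xi|V\rangle$ with respect to $\gamma_V$ is at most $\eta+o(1)$.

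Call $V$ \emph{good} if at least nine tenths of the coset points in $[-\sqrt v,\sqrt v]$ have conditional mass at least $0.1/\sqrt v$. All these points have $\gamma_V$-mass at least $0.24/\sqrt v$. So if $V$ is not good, the two laws are at total variation distance at least $0.02$. By the inequalities of Pinsker and Markov, $V$ is good with probability at least $1/2$, provided that $\eta$ is a small absolute constant.

Suppose that $V_1$ and $V_2$ are good, and let $x\in[-\sqrt v,\sqrt v]$ lie in the coset of $\xi_1+\xi_2$. Then $x$ has at least $\sqrt v/2$ representations as a sum of two points of mass at least $0.1/\sqrt v$. So the conditional law of $\xi_1+\xi_2$ dominates $1/200$ times the uniform law on $\ell=\lceil\sqrt v\rceil$ consecutive points of its coset.

\textbf{Step 2: smoothness of the sum.} Group the $m$ summands in pairs. Let $\mathcal V_1$ be the event that at least $m/16$ pairs have both members good. It has probability at least $1-\e^{-cm}$.

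Given $(V_1,\dots,V_m)\in\mathcal V_1$, at least $k=\lfloor m/6400\rfloor$ pairs draw their uniform component, except with conditional probability $\e^{-cm}$. So the conditional law of the sum has a component of weight at least $1-\e^{-cm}$ that is the law of $A+B$. Here $A$ is a sum of $k$ independent uniform variables on $\{1,\dots,\ell\}$, and $B$ is independent of $A$.

The law of $A$ is unimodal. By Fourier inversion, its largest mass is at most $C/(\ell\sqrt k)\le C/\sigma$. Since $\e^{-cm}\log\sigma\to0$, concavity of entropy shows that the conditional entropy of the sum is at least $\log\sigma-C$ everywhere on $\mathcal V_1$.

\textbf{Step 3: convergence of the entropy.} The sum of the conditional variances has mean $\sigma^2$ and variance at most $4mv^2$. The sum of the conditional fourth central moments has mean at most $64mv^2$. So there is an event $\mathcal V_2\subset\mathcal V_1$ of probability $1-o(1)$ on which these two sums are $(1+o(1))\sigma^2$ and $o(\sigma^4)$.

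Take any sequence of points of $\mathcal V_2$. Let $z$ be the conditional mean of the sum, let $Z$ be an independent uniform variable on $[0,1)$, and let $f$ be the density of $(A+B+Z-z)/\sigma$. By Lyapunov's theorem, this variable converges in law to a standard Gaussian. By Step 2, $f\le C$ and $f$ has variation at most $2C$. Helly's selection theorem then shows that every subsequence has a further subsequence along which $f$ converges almost everywhere to the Gaussian density. Fatou's lemma, applied to $f\log(C/f)\ge0$, gives
\[
H(A+B)-\log\sigma=h(f)\ge\tfrac12\log(2\pi\e)-o(1).
\]
The sequence of points was arbitrary, so this bound is uniform on $\mathcal V_2$.

We now average over the side information. We use this bound on $\mathcal V_2$, the bound of Step 2 on $\mathcal V_1\setminus\mathcal V_2$, and nonnegativity of entropy elsewhere. Since $\e^{-cm}\log\sigma\to0$, the lemma follows. \hfill$\blacksquare$

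\begin{thebibliography}{99}
\bibitem{WV} Y. Wu and S. Verd\'u, ``R\'enyi information dimension: Fundamental limits of almost lossless analog compression,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{Arikan09} E. Ar\i kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{Arikan10} E. Ar\i kan, ``Source polarization,'' in \emph{Proc. IEEE ISIT}, 2010.
\bibitem{HAT12} S. Haghighatshoar, E. Abbe, and E. Telatar, ``Adaptive sensing using deterministic partial Hadamard matrices,'' in \emph{Proc. IEEE ISIT}, 2012, arXiv:1202.6555.
\bibitem{HA} S. Haghighatshoar and E. Abbe, ``Polarization of the R\'enyi information dimension with applications to compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017, arXiv:1301.6388.
\bibitem{Yuan} S. Yuan, L. Yao, Y. Li, H. Zhang, J. Wang, W. Tong, and Z. Ma, ``Achieving the fundamental limit of lossless analog compression via polarization,'' arXiv:2312.06200, 2023.
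\bibitem{Arikan21} E. Ar\i kan, ``Entropy polarization in butterfly transforms,'' \emph{Digital Signal Processing}, vol.~119, 2021.
\bibitem{GX} V. Guruswami and P. Xia, ``Polar codes: Speed of polarization and polynomial gap to capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.
\bibitem{HAU} S. H. Hassani, K. Alishahi, and R. Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{MHU} M. Mondelli, S. H. Hassani, and R. Urbanke, ``Unified scaling of polar codes: Error exponent, scaling exponent, moderate deviations, and error floors,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, 2016.
\bibitem{WLVG} H.-P. Wang, T.-C. Lin, A. Vardy, and R. Gabrys, ``Sub-4.7 scaling exponent of polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
\bibitem{STA} E. \c{S}a\c{s}o\u{g}lu, E. Telatar, and E. Ar\i kan, ``Polarization for arbitrary discrete memoryless channels,'' in \emph{Proc. IEEE ITW}, 2009.
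\bibitem{GV} V. Guruswami and A. Velingker, ``An entropy sumset inequality and polynomially fast convergence to Shannon capacity over all alphabets,'' in \emph{Proc. CCC}, 2015.
\bibitem{GB} D. Goldin and D. Burshtein, ``On the finite length scaling of $q$-ary polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{Tao} T. Tao, ``Sumset and inverse sumset theory for Shannon entropy,'' \emph{Combin. Probab. Comput.}, vol.~19, 2010.
\bibitem{GGK} L. Gavalakis, M. K. Goh, and I. Kontoyiannis, ``Entropy lower bounds and sum-product phenomena,'' preprint.
\bibitem{HAT14} S. Haghighatshoar, E. Abbe, and E. Telatar, ``A new entropy power inequality for integer-valued random variables,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{MWW} M. Madiman, L. Wang, and J. O. Woo, ``Entropy inequalities for sums in prime cyclic groups,'' \emph{SIAM J. Discrete Math.}, vol.~35, 2021.
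\bibitem{Pollard} J. M. Pollard, ``A generalisation of the theorem of Cauchy and Davenport,'' \emph{J. London Math. Soc. (2)}, vol.~8, 1974.
\bibitem{Lev} V. F. Lev, ``Linear equations over $\F_p$ and moments of exponential sums,'' \emph{Duke Math. J.}, vol.~107, 2001.
\bibitem{MYYZ} Z.-M. Ma, L.-Q. Yao, S. Yuan, and H.-Z. Zhang, ``Entropic conditional central limit theorem and Hadamard compression,'' preprint, 2024.
\bibitem{Pitman} J. W. Pitman, ``One-dimensional Brownian motion and the three-dimensional Bessel process,'' \emph{Adv. Appl. Probab.}, vol.~7, 1975.
\bibitem{MT} R. Mori and T. Tanaka, ``Source and channel polarization over finite fields and Reed--Solomon matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{CT} T. M. Cover and J. A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{KV} V. A. Kaimanovich and A. M. Vershik, ``Random walks on discrete groups: Boundary and entropy,'' \emph{Ann. Probab.}, vol.~11, 1983.
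\end{thebibliography}

\end{document}
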